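# OPTIMAL EXPONENTIAL BOUNDS FOR SCREENED ESTIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The screened estimator reports the empirical average of $F(X)$ only when the empirical average of a dominating function $U(X)$ is near its known mean. Kontoyiannis and Meyn bounded its error probability in terms of second moments and a domination function. We find the optimal exponent $I$ under their hypotheses, for every error margin and screen width. For heavy tails and nondegenerate data we also determine the worst-case error probability up to a constant factor. It has order $n^{-d/2}e^{-nI}$, where $d\in\{1,2\}$, and $d=2$ for narrow screens. An explicit exponent is shown to be asymptotically optimal for small margins, uniformly in the screen width. Finally, we remove the second moment assumptions. When only the mean of $U(X)$ is known, we characterize the pairs $(F,U)$ that admit a distribution-free exponential bound, and under domination we find the best error margin up to a universal factor.

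## 1. Introduction

Let $X,X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.), with an unknown law on $[1,\infty)$ whose mean is known to be $5/3$. Consider estimating $\mu=E(X^{3/4})$, and put
$$\hat S_k=\frac1k\sum_{i=1}^kX_i^{3/4},\qquad \hat T_k=\frac1k\sum_{i=1}^kX_i .$$
One large sample can spoil $\hat S_k$, so its error probability may decay only polynomially.

Kontoyiannis and Meyn [11] proposed to report $\hat S_k$ only when $|\hat T_k-5/3|<u$. For $u\le\varepsilon/20$, they bound the probability that $\hat S_n$ is reported and exceeds $\mu+\varepsilon$ by $e^{-0.005n\varepsilon^2}$, provided it is known that $\operatorname{Var}(X)=20/9$. If it is also known that $\operatorname{Cov}(X^{3/4},X)=20/21$, their bound is $e^{-0.0367n\varepsilon^2}$.

How much does information of this kind really guarantee? In this example the mean alone is enough. The next proposition is proved at the end of Section 4.

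**Proposition 1.1.** *Let $c_*=\min_{0<t<1}t^{-4}[-\log(1-t)-t]$. Then $1.97<c_*<1.98$, and for every law on $[1,\infty)$ with mean $5/3$, all $\varepsilon,u>0$ and all $n\ge1$,*
$$\Pr\{\hat S_k-\mu>\varepsilon\text{ and }|\hat T_k-\tfrac53|<u\text{ for some }k\ge n\}\le\exp\Big\{-\frac{c_*n\varepsilon^4}{(2/3+u)^3}\Big\}.$$
*For fixed $u\le2$, the ratio of this exponent to the best possible one tends to $1$ as $\varepsilon\to0$.*

Take $n=5000$ and $u=0.005$. For $\varepsilon=0.2$ the bound is below $10^{-22}$, while [11] obtains $0.368$ using the variance. For $\varepsilon=0.1$ it is below $0.04$, while [11] obtains $0.1596$ using both variance and covariance.

In general, let $S_n$ and $T_n$ be the partial sums of $\{F(X_i)\}$ and $\{U(X_i)\}$. Abbreviate $F(X),U(X)$ to $F,U$, and assume
$$EF=EU=0,\quad EF^2\le1,\quad EU^2=1,\quad F-\beta U\le m(\beta)\ \text{ a.s. for all }\beta>0. \tag{1.1}$$
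Let $\gamma=E(FU)$ and $\sigma_\beta^2=1-2\gamma\beta+\beta^2$. The main theorem of [11] (Theorem 3.1 there, with its Remark 2) states that
$$\log\Pr\{S_n>n\varepsilon,\ |T_n|<nu\}\le-2n\sup_{0<\beta<\varepsilon/u}\Big[\frac{m(\beta)(\varepsilon-\beta u)}{m(\beta)^2+\sigma_\beta^2}\Big]^2. \tag{1.2}$$
It also has a weaker version for unknown $\gamma$. We determine the optimal form of both bounds, and then dispense with second moments.

### 1.1. Screening and one-dimensional inequalities

The proof of (1.2) bounds the tail of a single control variate sum $S_n-\beta T_n$. The best exponent available from the mean, variance and upper bound of its summands is Hoeffding's [7]:
$$I_H=\sup_{0<\beta<\varepsilon/u}H\Big(\frac{a+\tau^2}{1+\tau^2}\,\Big\|\,\frac{\tau^2}{1+\tau^2}\Big),\qquad a=\frac{\varepsilon-\beta u}{m(\beta)},\quad\tau=\frac{\sigma_\beta}{m(\beta)}, \tag{1.3}$$
where $H$ is the binary relative entropy. The refinements of Talagrand [17] and Bentkus [2] improve the factor in front of the exponential, but not the exponent. We will see that $I_H$ can fall short of the optimal exponent by an arbitrarily large factor. The relation between screening and control variates is discussed further in [12].

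Several of our tools are classical. Worst-case exponents over moment classes were studied by Pandit and Meyn [14]. Theorem 2.1 follows that approach, using Csiszár's entropy argument [3] and moment duality [10]. Bounds that are uniform in time, or over conditional laws, are also known in general; see [8, 13]. Polynomial factors for a *fixed* law go back to [1, 9], whereas Theorem 2.2 concerns a whole class, in which the worst law may change with $n$.

The splitting of the exponential in Section 3 is familiar from refinements of Bennett's inequality [15]. Section 4 is related to self-normalized inequalities [6] and to the moduli of continuity of [4]. Van Parys and Zwart [18] recently used convex duality to find optimal exponents for a different problem, location estimation over symmetric moment classes.

### 1.2. Outline and summary of results

Section 2 identifies the optimal exponent under (1.1) and the exact order of the worst-case probability (Theorems 2.1 and 2.2). The constant factors in Theorem 2.2 depend on the data, and we do not compute them.

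Section 3 gives an explicit exponent that is valid for all $n$ and asymptotically optimal as $\varepsilon\to0$, uniformly in $u$ (Theorem 3.1). Section 4 treats the case where only $EU$ is known (Theorems 4.1 and 4.2). The theorems of Section 2 are proved in Section 5.

## 2. Large deviations

Put $Z_i=(F(X_i),U(X_i))$, and write $z=(f,x)$ for a point of $\mathbb R^2$. We write $P(g)$ for $\int g\,dP$ and $H(Q\|P)$ for relative entropy.

The *data* are a function $m:(0,\infty)\to[0,\infty)$ and a closed interval $\Gamma\subset[-1,1]$ known to contain $E(FU)$. From now on $\gamma$ is the left endpoint of $\Gamma$. The two cases in [11] are $\Gamma=\{\gamma\}$ and $\Gamma=[-1,1]$. Define
$$\phi(x)=\inf_{\beta>0}[m(\beta)+\beta x],\qquad C=\{(f,x):f\le\phi(x)\}.$$
The function $\phi$ is concave and nondecreasing, and $\phi(x)=o(x)$ as $x\to\infty$. The set $C$ is closed and convex, and it contains $\{f\le0\le x\}$. Let
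$$\chi(z)=(1,f,x,f^2,fx,x^2),\qquad \mathcal A=\{(1,0,0,v,c,1):0\le v\le1,\ c\in\Gamma\}.$$
The laws of $Z_i$ consistent with the data form the class $\mathcal P$ of all laws on $C$ with $P(\chi)\in\mathcal A$. We assume that it is nonempty. For $\varepsilon,u>0$, set
$$W_n(\varepsilon,u)=\sup_{P\in\mathcal P}\Pr\{S_n>n\varepsilon,\ |T_n|<nu\},$$
$$I(\varepsilon,u)=\inf\{H(Q\|P):P\in\mathcal P,\ Q(f)>\varepsilon,\ |Q(x)|<u\}, \tag{2.1}$$
where $Q$ ranges over laws with finite mean.

We use Richter's theorem [16]: the integrals of $k$ integrable functions under a probability measure are matched by a probability measure with at most $k+1$ atoms. Let $\mathcal K$ be the convex cone of vectors $\pi(\chi)$, where $\pi$ is a finite nonnegative measure on $C$ with finite second moments. By Richter's theorem, finitely supported $\pi$ suffice.

Call the data *regular* if $\mathcal A$ meets the interior of $\mathcal K$. This holds as soon as one law in $\mathcal P$ is not concentrated on a conic, since a supporting functional of $\mathcal K$ is a quadratic polynomial that is nonnegative on $C$.

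Finally, write
$$\langle\theta,z\rangle=\theta_1f-\theta_2x,\qquad\Lambda(\theta)=\sup_{P\in\mathcal P}\log P(e^{\langle\theta,z\rangle}).$$
For a quadratic polynomial $q=\mathbf q\cdot\chi$, let $\bar q=\max_{a\in\mathcal A}\mathbf q\cdot a$.

**Theorem 2.1 (Optimal exponent).** *Let $\varepsilon,u>0$ and $I=I(\varepsilon,u)$.*

(i) *We have $I>0$, and for every law in $\mathcal P$ and every $n\ge1$,*
$$\Pr\{S_k>k\varepsilon\text{ and }|T_k|<ku\text{ for some }k\ge n\}\le e^{-nI}.$$
*This remains true for dependent samples if the conditional law of each $Z_i$ given the past lies in $\mathcal P$.*

(ii) *We have $n^{-1}\log W_n\to-I$. The infimum (2.1) may be restricted to laws with at most ten atoms.*

(iii) *If $\varepsilon\ge\phi(u)$, then $I=\infty$. If $\varepsilon<\phi(u)$ and the data are regular, then*
$$I=\max_{\theta_1,\theta_2\ge0}[\theta_1\varepsilon-\theta_2u-\Lambda(\theta)]<\infty, \tag{2.2}$$
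*and whenever $\Lambda(\theta)$ is finite,*
$$e^{\Lambda(\theta)}=\min\{\bar q:\ q\text{ quadratic},\ q(z)\ge e^{\langle\theta,z\rangle}\text{ on }C\}. \tag{2.3}$$

Thus a quadratic polynomial certifies a lower bound on $I$, and a pair of ten-point laws certifies an upper bound. There is no gap between the two.

The next result concerns the heavy-tailed case, in which
$$\limsup_{x\to\infty}\phi(x)/\log x=\infty. \tag{2.4}$$
This holds whenever some law in $\mathcal P$ has $Ee^{tF}=\infty$ for all $t>0$, since otherwise $F\le c\log(2+|U|)$ for a constant $c$.

Let $\bar{\mathcal P}$ be the weak closure of $\mathcal P$. Call $P\in\bar{\mathcal P}$ *extremal* if $H(Q\|P)=I(\varepsilon,u)$ for some $Q$ with mean $(\varepsilon,u)$.

**Theorem 2.2 (Worst-case probability).** *Suppose the data are regular, (2.4) holds, $u>0$ and $0<\varepsilon<\phi(u)$. Then extremal laws exist. Let $d$ be the least rank of their covariance matrices. Then $d\in\{1,2\}$, and there are constants $c_1,c_2>0$ such that, for all large $n$,*
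$$c_1n^{-d/2}e^{-nI(\varepsilon,u)}\le W_n(\varepsilon,u)\le c_2n^{-d/2}e^{-nI(\varepsilon,u)}.$$
*Moreover, with $x_0=\inf_\beta m(\beta)/\beta$, we have $\phi(0)x_0>0$, and $d=2$ whenever $u/\varepsilon<\min\{1,\phi(0)x_0\}$.*

Regularity lets us add an atom anywhere in $C$ without changing the moments. Put $a(c)=(1,0,0,1,c,1)$.

**Lemma 2.1.** *Suppose the data are regular.*

(i) *The origin is interior to $C$, $\gamma<1$, and there are $c\in\Gamma$ arbitrarily close to $\gamma$ with $a(c)\in\operatorname{int}\mathcal K$.*

(ii) *Let $a\in\mathcal A\cap\operatorname{int}\mathcal K$. There are $s>0$ and a finite set $D\subset C$ such that, for each $z\in C$, some law*
$$P_z=\frac{s}{1+|z|^2}\,\delta_z+\pi_z,\qquad\pi_z\ge0\text{ supported on }D,$$
*has moment vector $a$.*

**Proof.** (i) A nonzero quadratic that is nonnegative on $C$ is strictly positive as a functional on $\operatorname{int}\mathcal K$. Applied to linear forms, this shows that $0\in\operatorname{int}C$. Applied to their squares, it shows that points of $\mathcal A\cap\operatorname{int}\mathcal K$ have nonsingular covariance, so $\gamma<1$.

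The limits of $t^{-2}\chi(-t,0)$ and $t^{-2}\chi(-t,t)$ as $t\to\infty$ lie in $\bar{\mathcal K}$. Adding a multiple of the first to a point of $\mathcal A\cap\operatorname{int}\mathcal K$ gives $a(c_0)\in\operatorname{int}\mathcal K$ for some $c_0\in\Gamma$. Adding $\chi(0)$ to the second gives $a(-1)\in\bar{\mathcal K}$. Hence $a(c)$ is interior for $-1<c\le c_0$.

(ii) Choose a simplex with vertices in $\mathcal K$ that contains a closed ball of radius $s>0$ about $a$. Represent its vertices by finitely supported measures, and let $D$ be the union of their supports. Since $|\chi(z)|\le1+|z|^2$, the simplex contains $a-s\chi(z)/(1+|z|^2)$. □

**Remark.** Regularity excludes very little. If $0\in\partial C$, then $F$ is forced to be a multiple of $U$. If $0\in\operatorname{int}C$, start from the uniform law on a small disc and add multiples of the limits of $t^{-2}\chi(-t,0)$ and $t^{-2}\chi(0,t)$. This shows that $a(0)$ is interior. All attainable covariances lie in the interval $\{c:a(c)\in\bar{\mathcal K}\}$, so regularity then fails only if $\Gamma$ confines the covariance to an endpoint of that interval.

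## 3. Bounds for known variance

Let $e_3(y)=e^y-1-y-y^2/2$, which is increasing on $\mathbb R$. For $t>0$ and $\beta\ge0$, define
$$\rho(t,\beta)=\sup_{x:\ \phi(x)>-\infty}\frac{2\,e_3\big(t[\phi(x)-\beta x]\big)}{1+x^2}\ \ge0,$$
and let
$$J(\varepsilon,u)=\sup_{t>0,\ \beta\ge0}\Big\{t(\varepsilon-\beta u)-\tfrac12t^2\sigma_\beta^2-\rho(t,\beta)\Big\}.$$

**Theorem 3.1.** (i) *For all $\varepsilon,u>0$ we have $0<J(\varepsilon,u)\le I(\varepsilon,u)$. In particular, Theorem 2.1(i) holds with $J$ in place of $I$.*

(ii) *For all regular data,*
$$\lim_{\varepsilon\to0}\ \sup_{u>0}\ \frac{I(\varepsilon,u)}{J(\varepsilon,u)}=1.$$

**Corollary 3.1.** *Suppose the data are regular, and let $\varepsilon\to0$.*

(i) *For fixed $K>0$,*
$$\frac{I(\varepsilon,K\varepsilon)}{\varepsilon^2}\to\begin{cases}\dfrac12,&K\ge\gamma,\\[2mm]\dfrac12+\dfrac{(\gamma-K)^2}{2(1-\gamma^2)},&K<\gamma.\end{cases}$$

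(ii) *Fix $u>0$, and suppose $\phi(x)\sim Ax^\alpha$ as $x\to\infty$, with $A>0$ and $0<\alpha<1$. If $\alpha\le1/2$, then $I\sim\varepsilon^2/2$. If $\alpha>1/2$, then with $\kappa=1/(1-\alpha)$,*
$$I\sim\frac{\kappa\,\varepsilon^\kappa\log(1/\varepsilon)}{A^\kappa u^{\kappa-1}},\qquad\liminf\frac{I}{I_H}\ge\frac1{2\alpha-1}.$$

**Remarks.** 1. For unknown covariance and $u=K\varepsilon$, the exponent in [11, Theorem 3.1(iii)] is at most $\varepsilon^2/[8(1+1/(2K))^2]$, whatever $m$ is. At $K=1/20$ this is $\varepsilon^2/968$. The optimal exponent is asymptotic to $\varepsilon^2/2$.

2. The gain over Hoeffding's exponent (1.3) is unbounded as $\alpha\downarrow1/2$. It arises because $F-\beta U$ can be near its maximum only when $U$ is much larger than that maximum. The variance of $U$ then restricts such values more strongly than the variance of $F-\beta U$ does.

**Proof of Theorem 3.1.** Write $y(x)=t[\phi(x)-\beta x]$ and $G=t^2\sigma_\beta^2/2$.

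(i) Let $Y=t(f-\beta x)$. On $C$ we have $e_3(Y)\le e_3(y(x))\le\rho\,(1+x^2)/2$. Hence $P(e^Y)\le1+G+\rho$ for $P\in\mathcal P$. For a pair in (2.1), the Gibbs variational inequality gives
$$H(Q\|P)\ge Q(Y)-\log P(e^Y)\ge t(\varepsilon-\beta u)-G-\rho.$$
So $I\ge J$. For fixed $\beta>0$,
$$\rho(t,\beta)\le2e_3(t\,m(\beta))=O(t^3),\qquad t\to0. \tag{3.1}$$
Taking $\beta<\varepsilon/u$ and $t$ small shows that $J>0$.

(ii) *Step 1: bounded values of $y$ are negligible.* For fixed $b\ge1$ and $M>0$, we claim that
$$\sup_{x:\ 0\le y(x)\le M}\frac{e_3(y(x))}{1+x^2}=o(t^2)\quad\text{as }t\to0,\text{ uniformly in }0\le\beta\le b. \tag{3.2}$$
Indeed, $e_3(y)\le e^My^3$ on $[0,M]$. For $x\le R$ we have $y(x)\le t\max\{m(b),\phi(R)\}$, so the ratio is $O(t^3)$. For $x>R$ it is at most $Me^Mt^2\phi(x)^2/x^2$. Let $t\to0$ and then $R\to\infty$.

*Step 2: the location of the optimizer.* Let $\varepsilon<\phi(0)$, and let $\theta$ attain (2.2). Since $\Lambda\ge0$ and $I>0$, we can write $\theta=(t,t\beta)$ with $t>0$ and $0\le\beta<\varepsilon/u$.

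The class $\mathcal P$ contains a finitely supported law with nonsingular covariance. Taylor expansion and convexity of its log-moment generating function give $\Lambda(\theta)\ge c_0\min\{|\theta|^2,|\theta|\}$ for some $c_0>0$. Since $\Lambda(\theta)<t\varepsilon$, it follows for $\varepsilon<c_0$ that
$$|\theta|\le\varepsilon/c_0,\qquad\Lambda(\theta)\le\varepsilon^2/c_0.$$
If $u\ge\varepsilon$, then $\beta<1$. If $u<\varepsilon$, then (3.1) with $\beta=1/2$ gives $t\varepsilon\ge I\ge J(\varepsilon,\varepsilon)\ge c'\varepsilon^2$ for small $\varepsilon$, so $\beta\le1/(c_0c')$. Thus, uniformly in $u$, both $t$ and $\Lambda(\theta)$ tend to zero, and $\beta$ is bounded by a constant $b\ge1$.

*Step 3: a lower bound on $\Lambda$.* Fix $\eta\in(0,1/2)$. Since $\gamma<1$, the ratio $\sigma_\beta^2/(1+\beta^2)$ is bounded away from zero. By Lemma 2.1(i), we can choose $c\in\Gamma$ with $a(c)$ interior and $1-2c\beta+\beta^2\ge(1-\eta/2)\sigma_\beta^2$ for all $\beta\ge0$.

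Given $x$ with $y(x)\ge0$, apply Lemma 2.1(ii) with $a=a(c)$ and $z=(\phi(x),x)$. Since $D$ is a fixed finite set,
$$e^{\Lambda(\theta)}\ge P_z(e^Y)\ge1+(1-\eta/2)G+\frac{s\,e_3(y(x))}{1+|z|^2}-O(t^3),$$
uniformly in $x$. Also $\beta x\le\phi(x)\le m(1)+x$, so $1+|z|^2$ is at most a constant times $1+x^2$. Take the supremum over $x$ and use $\Lambda(\theta)\to0$. This gives $s'=s'(\eta)>0$ such that, for all small $\varepsilon$ and all $u$,
$$\Lambda(\theta)\ge(1-\eta)G+s'\rho(t,\beta). \tag{3.3}$$

*Step 4: comparison.* Put $\lambda=1-2\eta$, and choose $M$ so that $e_3(\lambda y)\le\lambda s'e_3(y)$ for $y\ge M$. By (3.2),
$$\rho(\lambda t,\beta)\le\lambda s'\rho(t,\beta)+o(t^2)\le\lambda[s'\rho(t,\beta)+\eta G]$$
for small $\varepsilon$. Using $(\lambda t,\beta)$ in the definition of $J$, and then (3.3), we obtain
$$J\ge\lambda\big[t(\varepsilon-\beta u)-(1-\eta)G-s'\rho(t,\beta)\big]\ge\lambda I.$$
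Since $\eta$ was arbitrary, (ii) follows. □

**Proof of Corollary 3.1.** By Theorem 3.1, we may evaluate $J$ in place of $I$.

(i) Dropping $\rho$ and maximizing over $t$ gives
$$J\le\tfrac12\varepsilon^2\sup_{\beta\ge0}(1-\beta K)_+^2/\sigma_\beta^2.$$
By (3.1) and continuity in $\beta$, this is asymptotically an equality. The supremum is attained at $\beta=0$ if $K\ge\gamma$, and at $\beta=(\gamma-K)/(1-\gamma K)$ otherwise. Substitution gives the stated values.

(ii) Let $\alpha\le1/2$. The preceding display gives $J\le\varepsilon^2/2$ once $\varepsilon\le u$. Conversely, fix $\eta>0$ and take $t=\varepsilon$, $\beta=\eta\varepsilon$. Since $\phi(x)=O(\sqrt x)$, the function $y$ is bounded above uniformly in $\varepsilon$. So (3.2) gives $J\ge(1/2-\eta u-o(1))\varepsilon^2$. Let $\eta\to0$.

Now let $\alpha>1/2$, so that $\kappa>2$. Define $x_1>0$ by $\phi(x_1)=\varepsilon x_1/u$. Then $x_1\sim(Au/\varepsilon)^\kappa$, and we must show that $J\sim(u/x_1)\log x_1$. For all $t,\beta$ we have $t(\varepsilon-\beta u)=uy(x_1)/x_1$. Therefore
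$$J\le\sup_{y\ge0}\Big[\frac{uy}{x_1}-\frac{2e_3(y)}{1+x_1^2}\Big]\sim\frac{u\log x_1}{x_1}.$$

For the converse, fix $\eta\in(0,1)$ and take
$$\beta=\frac{\alpha\varepsilon}u,\qquad t=\frac{(1-\eta)u\log x_1}{(1-\alpha)\varepsilon x_1}.$$
Then $t(\varepsilon-\beta u)=(1-\eta)(u/x_1)\log x_1$ and $t^2=o(1/x_1)$. Since $\sup_x[\phi(x)-\beta x]\sim(1-\alpha)\varepsilon x_1/u$, we have $\sup y=(1-\eta+o(1))\log x_1$. The range $x>x_1^{1-\eta/4}$ therefore contributes $o(1/x_1)$ to $\rho$. On the remaining range $y\le1$ for small $\varepsilon$, and (3.2) applies. This proves the formula for $I$.

Finally, in (1.3) we have $m(\beta)\ge\phi(x_1)-\beta x_1$, so $a\le u/x_1$. Also $a/\tau^2\le2\varepsilon^2/a$ for small $\varepsilon$. The entropy in (1.3) is thus at most
$$(a+\tau^2)\log(1+a/\tau^2)\le a+a\log(1+2\varepsilon^2/a).$$
The right side increases with $a$. Hence $I_H\le(\kappa-2+o(1))(u/x_1)\log(1/\varepsilon)$, and $(\kappa-2)/\kappa=2\alpha-1$. □

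## 4. Bounds for unknown variance

Now let $F,U$ be given measurable functions on a Borel set $\mathsf X\subset\mathbb R$. All we know is that they are integrable and that $EU=\nu$, where $\inf U<\nu<\sup U$. Define
$$I_1(\varepsilon,u)=\inf\{H(Q\|P):P(U)=\nu,\ Q(F)-P(F)>\varepsilon,\ |Q(U)-\nu|<u\},$$
over laws on $\mathsf X$ that integrate $F$ and $U$. With $\mu=EF$, Lemma 5.1 below gives
$$\Pr\{S_k-k\mu>k\varepsilon\text{ and }|T_k-k\nu|<ku\text{ for some }k\ge n\}\le e^{-nI_1(\varepsilon,u)}. \tag{4.1}$$
The proof of Theorem 2.1(ii) shows that no larger exponent is valid for all such laws and all $n$, even at the single time $k=n$.

By [11, Theorem 2.2], one-sided domination gives each law a positive exponent, which depends on the unknown law. An exponent that can be computed from $\nu$ requires more.

**Theorem 4.1.** *We have $I_1(\varepsilon,u)>0$ for all $\varepsilon,u>0$ if and only if either $F$ is bounded or, possibly after replacing $U$ by $-U$,*
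$$\sup_{\mathsf X}\,[\,|F|-\beta U\,]<\infty\quad\text{for all }\beta>0. \tag{4.2}$$

To quantify this, let $\mathcal D$ be the convex hull of the range of $(F,U)$. Suppose that (4.2) holds and $F$ is unbounded. Then $U$ is bounded below, and we translate it so that $\inf U=0$. The recession cone of $\bar{\mathcal D}$ is the positive $x$-axis, so
$$\bar{\mathcal D}=\{(f,x):x\ge0,\ -\phi_-(x)\le f\le\phi_+(x)\},$$
where $\phi_\pm$ are concave, nondecreasing and $o(x)$. Translate $F$ so that $\phi_+(0)=0$; then $\phi_\pm\ge0$.

Put $w=\phi_++\phi_-$. For $0<r\le1$, let $p_\ell=r/(1+\log\ell)$ and
$$\Omega(r,u)=\max\Big\{\max_{r\le p\le1}\sqrt{rp}\;w(\nu/p),\ \ \max_{1\le\ell\le1+u/\nu}p_\ell\,\phi_+(\ell\nu/p_\ell)\Big\}.$$

**Theorem 4.2.** *In this setting, for all $0<r\le1$ and $u>0$,*
$$I_1(\varepsilon,u)\ge r\ \text{ if }\ \varepsilon\ge6\,\Omega(r,u),\qquad I_1(\varepsilon,u)<r\ \text{ if }\ \varepsilon<\tfrac12\Omega(r,u).$$

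Thus, for $n\ge\log(1/\delta)$, with probability at least $1-\delta$ no estimate reported from time $n$ onward exceeds $\mu+6\,\Omega(n^{-1}\log(1/\delta),u)$. Replacing $F$ by $-F$ controls the lower tail.

Both proofs construct pairs of finitely supported laws on $\mathcal D$. Such a pair yields a pair on $\mathsf X$ with the same means and no larger relative entropy: replace each atom by a fixed finite mixture that represents it. Fix a point $z_0$ in the relative interior of $\mathcal D$ whose second coordinate is $\nu$.

**Proof of Theorem 4.2.** Write $\Omega=\Omega(r,u)$, $v=\nu+u$ and $h(\lambda)=\lambda\log\lambda-\lambda+1$. Young's inequality gives
$$|\lambda-1|s\le h(\lambda)+e^s-1-s,\qquad\lambda,s\ge0. \tag{4.3}$$
We claim that, for $\lambda\ge0$ and $(f,x)\in\bar{\mathcal D}$,
$$(\lambda-1)f\le\Omega\Big[\frac{h(\lambda)}r+1+\frac{ex}\nu+\frac{\lambda x}v\Big]. \tag{4.4}$$

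If $x\le\nu/r$, put $t=\max\{1,x/\nu\}$ and $s=\sqrt{tr}\le1$. Then $|f|\le w(\nu t)\le\Omega s/r$. Now (4.4) follows from (4.3) and $e^s-1-s\le s^2$.

If $x>\nu/r$ and $\lambda\le1$, concavity gives $(\lambda-1)f\le w(x)\le(rx/\nu)\,w(\nu/r)\le\Omega x/\nu$.

If $x>\nu/r$ and $\lambda>1$, write $x=\ell\nu/p_\ell$ with $\ell>1$, and put $s=1+\log\ell$. When $\ell\le v/\nu$ we have $f\le\Omega s/r$ and $e^s/r\le ex/\nu$, so (4.3) applies again. When $\ell>v/\nu$, comparison with the point $v/p_{v/\nu}$ gives $f\le\Omega x/v$ by concavity. This proves (4.4).

Integrate (4.4) against $P$, with $\lambda=dQ/dP$. If $H(Q\|P)\le r$ and $Q(U)<v$, the result is $Q(F)-P(F)\le(3+e)\Omega<6\Omega$. This proves the first assertion.

For the second, let $P$ put mass $p/(2\ell)$ at each end of the section of $\bar{\mathcal D}$ at $x=\ell\nu/p$, and its remaining mass at the origin. We make two choices of $Q$, each with its remaining mass at the origin.

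- Take $\ell=1$ and $r\le p\le1$. Let $Q$ put masses $p(1\pm\sqrt{r/p})/2$ at the upper and lower ends. Then $H(Q\|P)\le p\log(1+r/p)<r$, and the mean of $f$ increases by $\frac12\sqrt{rp}\,w(\nu/p)$.
- Take $1\le\ell\le v/\nu$ and $p=p_\ell$. Let $Q$ put mass $p$ at the upper end. Then $H(Q\|P)\le p\log(2\ell)<r$, and the mean of $f$ increases by at least $\frac12p\,\phi_+(\ell\nu/p)$.

In both cases $P(x)=\nu$ and $0\le Q(x)-\nu\le u$. Contract all atoms slightly toward $z_0$. This moves them into $\mathcal D$, preserves $P(x)=\nu$ and the entropy, and makes the screening inequality strict. □

**Proof of Theorem 4.1.** For bounded $F$, positivity follows from Pinsker's inequality. If $F$ is unbounded and (4.2) holds, then $w(x)=o(x)$ implies that $\Omega(r,u)\to0$ as $r\to0$. So Theorem 4.2 gives positivity.

Conversely, suppose $\bar{\mathcal D}$ has a recession direction $k=(k_1,k_2)$ with $k_1\ne0$. Choose $a>0$ so that $z_1=z_0-ak$ is in the relative interior of $\mathcal D$. Then $z_1+k/t\in\mathcal D$ for all $t>0$.

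For small $t$, let $P$ put mass $at$ at this point. Let $Q$ put mass $2at$ there if $k_1>0$, and no mass if $k_1<0$. Both laws put their remaining mass at $z_1$. Then $P$ has mean $z_0$, $Q$ has mean $z_0+\operatorname{sgn}(k_1)ak$, and $H(Q\|P)\to0$ as $t\to0$. Hence $I_1(\varepsilon,u)=0$ for $\varepsilon<a|k_1|$ and $u>a|k_2|$.

Positivity therefore forces the recession cone to lie in the $x$-axis. If the cone is $\{0\}$, then $\bar{\mathcal D}$ is compact. If it is the whole axis, then $\bar{\mathcal D}$ is a strip of finite width. In both cases $F$ is bounded.

Otherwise the cone is a half-axis, and after a change of sign of $U$ it is the positive one. The sets $\{z\in\bar{\mathcal D}:\pm f-\beta x\ge0\}$ then have no recession direction, so they are bounded. This gives (4.2). □

**Proof of Proposition 1.1.** The function $\psi(t)=t^{-4}[-\log(1-t)-t]=\sum_{j\ge2}t^{j-4}/j$ is convex on $(0,1)$. Direct evaluation gives $1.976<\psi(0.8)<1.977$ and $-0.12<\psi'(0.8)<0<\psi'(0.81)$. So its minimizer $t_*$ lies in $(0.8,0.81)$, and $1.97<c_*<1.98$.

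Take $U=X-1$ and $F=X^{3/4}-1$, so that $0\le F\le U^{3/4}$ and $\nu=2/3$. For a pair with finite entropy in the definition of $I_1$, let $\lambda=dQ/dP$ and $t=(1-1/\lambda)_+$. Then
$$H(Q\|P)=P(h(\lambda))\ge Q(-\log(1-t)-t)\ge c_*Q(t^4).$$
Hölder's inequality gives
$$\varepsilon<Q(F)-P(F)\le Q(tU^{3/4})\le Q(t^4)^{1/4}(2/3+u)^{3/4}.$$
Hence $I_1\ge c_*\varepsilon^4/(2/3+u)^3$, and (4.1) gives the bound.

For sharpness, fix $v\in(2/3,2/3+u)$. Since $u\le2$, we have $(1-t_*)v<2/3$. Let $Q$ put mass $p$ at $U=v/p$. Let $P$ put mass $(1-t_*)p$ there, and mass $p^2$ at the point that makes $P(U)=2/3$. Both laws put their remaining mass at $U=0$. As $p\to0$,
$$Q(F)-P(F)\sim t_*p^{1/4}v^{3/4},\qquad H(Q\|P)\sim c_*t_*^4\,p.$$
So $\limsup_{\varepsilon\to0}I_1/\varepsilon^4\le c_*/v^3$. Let $v\uparrow2/3+u$. □

## 5. Proofs of Theorems 2.1 and 2.2

We start with a stopped version of the entropy argument in [3] and [11, Lemma 5.1].

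**Lemma 5.1.** *Let $Z$ be a measurable map from a Euclidean Borel set into $\mathbb R^2$. Let $\mathcal C$ be a class of laws on that set, closed under mixtures, with $\sup_{P\in\mathcal C}P(|Z|)<\infty$. Suppose the conditional law $P_i$ of $X_i$ given the past lies in $\mathcal C$, and put $\bar Z_k=k^{-1}\sum_{i\le k}Z(X_i)$. Then, for every open convex set $B$,*
$$-\log\Pr\{\bar Z_k\in B\text{ for some }k\ge n\}\ge n\inf\{H(Q\|P):P\in\mathcal C,\ Q(Z)\in B\}.$$

**Proof.** Fix $N\ge n$. Let $\tau$ be the first $k\ge n$ with $\bar Z_k\in B$, and assume that $A=\{\tau\le N\}$ has positive probability. Write $E_A$ for expectation given $A$, and $Q_i$ for the conditional law of $X_i$ given the past under $\Pr(\cdot\mid A)$. Define
$$\bar Q=\frac{E_A\sum_{i\le\tau}Q_i}{E_A\tau},\qquad\bar P=\frac{E_A\sum_{i\le\tau}P_i}{E_A\tau}\in\mathcal C.$$
The chain rule and joint convexity of relative entropy give
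$$-\log\Pr(A)=\sum_{i\le N}E_AH(Q_i\|P_i)\ge E_A\sum_{i\le\tau}H(Q_i\|P_i)\ge nH(\bar Q\|\bar P).$$
The event $\{i\le\tau\}$ is determined by $X_1,\ldots,X_{i-1}$. Hence $\bar Q(Z)=E_A(\tau\bar Z_\tau)/E_A\tau$, which lies in $B$. Let $N\to\infty$. □

In the remaining proofs, $z^*=(\varepsilon,u)$ and $B=(\varepsilon,\infty)\times(-u,u)$.

**Proof of Theorem 2.1.** (i) Apply Lemma 5.1 with $\mathcal C=\mathcal P$. Positivity is Theorem 3.1(i), whose proof used only the definition (2.1).

(ii) Take a pair in (2.1) with finite entropy, and let $\lambda=dQ/dP$. Apply Richter's theorem to $P$ and the nine functions
$$f,\ x,\ f^2,\ fx,\ x^2,\ \lambda,\ \lambda f,\ \lambda x,\ \lambda\log\lambda.$$
This gives a law $P'$ with at most ten atoms such that $(P',\lambda P')$ is admissible and has the same entropy. Since $B$ is open, Sanov's theorem for a finite alphabet gives $\liminf n^{-1}\log W_n\ge-H(Q\|P)$. Combine this with (i).

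(iii) If $\varepsilon\ge\phi(u)$, then $B$ does not meet $C$, so $I=\infty$. Otherwise $z^*\in\operatorname{int}C$. Define
$$V(z)=\inf\{H(Q\|P):P\in\mathcal P,\ Q\text{ has mean }z\}.$$
This function is convex, and it is finite on $C$ by Lemma 2.1(ii). By the Gibbs variational formula, $\sup_z[\langle\theta,z\rangle-V(z)]=\Lambda(\theta)$.

At the interior point $z^*$, the function $V$ is continuous and has a subgradient $\theta$ for the pairing $\langle\cdot,\cdot\rangle$. This $\theta$ maximizes $\langle\theta,z^*\rangle-\Lambda(\theta)$, and the maximum is $V(z^*)$. By Lemma 2.1(ii),
$$\frac{s\,e^{\langle\theta,z\rangle}}{1+|z|^2}\le e^{\Lambda(\theta)}<\infty,\qquad z\in C. \tag{5.1}$$
Taking $z=(-t,0)$ and $z=(0,t)$ with $t\to\infty$ shows that $\theta_1,\theta_2\ge0$. Hence $V\ge V(z^*)$ on $B$, and continuity gives $I=V(z^*)$. This proves (2.2).

For (2.3), put $g(z)=e^{\langle\theta,z\rangle}$. Clearly $q\ge g$ on $C$ implies $\bar q\ge e^{\Lambda(\theta)}$. Conversely, consider the convex cone of pairs $(\pi(\chi),t)$ with $t\le\pi(g)$, where $\pi\ge0$ is finitely supported on $C$. It is disjoint from $\mathcal A\times(e^{\Lambda(\theta)},\infty)$. So some nonzero functional $(a,t)\mapsto\mathbf q\cdot a-\lambda t$ is nonnegative on the cone and nonpositive on the second set.

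Letting $t\to-\infty$ shows that $\lambda\ge0$. If $\lambda=0$, then $\mathbf q\neq0$ is nonnegative on $\mathcal K$ and nonpositive at an interior point, which is impossible. We may therefore take $\lambda=1$, and then $q\ge g$ on $C$ and $\bar q\le e^{\Lambda(\theta)}$. □

The main difficulty in Theorem 2.2 is that $\mathcal P$ need not be weakly closed, because second moments can escape to infinity. An extremal law may therefore have to be modified before it can be used in the lower bound.

**Proof of Theorem 2.2.** Write $\Sigma_n=(S_n,T_n)$. Let $\theta$ attain (2.2), and put $g(z)=e^{\langle\theta,z\rangle}$. Since $I>0$, we have $\theta_1>0$. Then (2.4) and (5.1), with $z=(\phi(x),x)$, force $\theta_2>0$.

The convex function $\theta'\mapsto\sup_{z\in C}\langle\theta',z\rangle$ is finite on the open positive quadrant, so it is bounded near $\theta$. Hence there are $b_1,b_2>0$ such that
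$$\langle\theta',z\rangle\le b_1-b_2|z|\quad\text{for all }z\in C\text{ and all }\theta'\text{ near }\theta. \tag{5.2}$$
The set $\bar{\mathcal P}$ is compact and convex. Its members are centered laws on $C$ with $P(f^2),P(x^2)\le1$. Define
$$L(P,\theta')=P(e^{\langle\theta',z-z^*\rangle}),\qquad dQ_P=g\,dP/P(g).$$
By (5.2), $L$ and its derivatives in $\theta'$ are jointly continuous for $\theta'$ near $\theta$, and all moments of $Q_P$ are continuous in $P$. By (2.2),
$$\max_{P\in\bar{\mathcal P}}L(P,\theta')\ge e^{-I},\quad\text{with equality at }\theta'=\theta. \tag{5.3}$$
If $Q$ has mean $z^*$, then $H(Q\|P)=H(Q\|Q_P)-\log L(P,\theta)$. So $P$ is extremal exactly when $L(P,\theta)=e^{-I}$ and $Q_P$ has mean $z^*$. The latter condition says that $\nabla_\theta L(P,\theta)=0$.

*Existence.* The maximizers of $L(\cdot,\theta)$ form a compact convex set $\mathcal M$, and their gradients $\nabla_\theta L(P,\theta)$ form a compact convex set in $\mathbb R^2$. Suppose this set does not contain zero. By separation, a small move of $\theta$ in one fixed direction strictly decreases $L$ throughout a neighborhood of $\mathcal M$. By compactness, $L$ stays below $e^{-I}$ outside that neighborhood. This contradicts (5.3), so extremal laws exist.

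The coordinate $f$ is not constant under an extremal $P$, because $P(f)=0$ and $Q_P(f)=\varepsilon$. Hence $d\ge1$.

*Upper bound.* By compactness, it suffices to prove the bound uniformly near each $P_0\in\bar{\mathcal P}$.

If $P_0$ is not extremal, then $L(P_0,\theta')<e^{-I}$ for some $\theta'$ near $\theta$, possibly $\theta$ itself. For $P$ near $P_0$, Chernoff's inequality gives $\Pr\{\Sigma_n\in nB\}\le L(P,\theta')^n\le e^{-n(I+\eta)}$, with a fixed $\eta>0$.

Suppose $P_0$ is extremal. Let $\xi=z$ if $d=2$, and $\xi=f$ if $d=1$. For $P$ near $P_0$, the covariance of $\xi$ under $Q_P$ is uniformly positive definite and its third absolute moment is bounded. Its characteristic function therefore satisfies $|\varphi(t)|\le e^{-c|t|^2}$ for $|t|\le\delta$, with fixed $c,\delta>0$.

Esseen's inequality [5] states that any random vector $Y$ in $\mathbb R^d$ satisfies
$$\sup_y\Pr\{Y\in y+[0,1]^d\}\le c(d,\delta)\int_{|t|\le\delta}|Ee^{it\cdot Y}|\,dt.$$
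So, under $Q_P$, the sum $\Sigma_n$ lies in any given unit square with probability at most $c'n^{-d/2}$. Change measure to $Q_P$ and cover $\{f>n\varepsilon,\ x<nu\}$ by unit squares. This gives
$$\Pr\{\Sigma_n\in nB\}\le L(P,\theta)^n\,c'n^{-d/2}\sum_{i,j\ge0}e^{-\theta_1i-\theta_2j}\le c_2n^{-d/2}e^{-nI}.$$

*Lower bound.* Let $P^*$ be extremal, with covariance of rank $d$. Choose $P_j\in\mathcal P$ with $P_j\to P^*$ and $P_j(\chi)\to a^*\in\mathcal A$. The vector $\Delta=a^*-P^*(\chi)$ lies in $\bar{\mathcal K}$. Indeed, if $0\le\zeta\le1$ is continuous with compact support, then the vectors $P_j((1-\zeta)\chi)\in\mathcal K$ converge to $a^*-P^*(\zeta\chi)$, and we can let $\zeta\uparrow1$.

By Richter's theorem, there is a law $P^\circ$ with finitely many atoms $z_1,\ldots,z_N\in C$ that matches the integrals of $\chi$, $g$ and $zg$ under $P^*$. Its support has affine dimension $d$, we have $L(P^\circ,\theta)=e^{-I}$, and $Q^\circ=Q_{P^\circ}$ has mean $z^*$.

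The real vectors $(k_i)$ with $\sum k_i=n$ and $\sum k_iz_i=nz^*$ form an affine space of dimension $N-1-d$ through $nQ^\circ$. This space contains at least $cn^{(N-1-d)/2}$ points within distance $\sqrt n$ of $nQ^\circ$ whose mutual distances in the maximum norm exceed $2$. Round each point to an integer vector with sum $n$, changing each coordinate by less than $1$.

The rounded vectors are distinct. For large $n$, Stirling's formula shows that each has multinomial probability at least $c'n^{-(N-1)/2}$ under $Q^\circ$. Put $R=\sum|z_i|$. Changing measure back to $P^\circ$ gives
$$\Pr\nolimits_{P^\circ}\{|\Sigma_n-nz^*|\le R\}\ge c''n^{-d/2}e^{-nI}. \tag{5.4}$$

We now restore the moments and move the sum into $nB$. Choose $\eta>0$ with $z'=(\varepsilon+\eta,u-\eta)\in C$. Choose $a\in\mathcal A\cap\operatorname{int}\mathcal K$ and $s>0$ with $a-s\chi(z')\in\operatorname{int}\mathcal K$. Then
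$$n^{-1}(a-s\chi(z'))+(1-n^{-1})\Delta\in\operatorname{int}\mathcal K+\bar{\mathcal K}\subset\mathcal K,$$
so this vector equals $\pi_n(\chi)$ for some measure $\pi_n\ge0$ on $C$. The law
$$P^{(n)}=(1-n^{-1})P^\circ+sn^{-1}\delta_{z'}+\pi_n$$
has moment vector $(1-n^{-1})a^*+n^{-1}a\in\mathcal A$. It therefore belongs to $\mathcal P$.

Fix an integer $k>R/\eta$, and draw $n$ samples from this mixture. The probability that $k$ of them come from the second component and all the others from the first tends to $e^{-1}s^k/k!>0$. Suppose that, in addition, the sum of those $n-k$ others is within $R$ of $(n-k)z^*$. Then $S_n>n\varepsilon$ and $nu-k\eta-R\le T_n<nu$, so $\Sigma_n\in nB$ for large $n$. The lower bound follows from (5.4), applied with $n-k$ samples.

*Narrow screens.* Since $0\in\operatorname{int}C$, both $\phi(0)$ and $x_0$ are positive. Let $K=u/\varepsilon<\min\{1,\phi(0)x_0\}$, and suppose that $P^*$ has covariance of rank one. Its support lies on the line through $0$ and $z^*$, which is $x=Kf$. In particular $P^*(x^2)\le K^2<1$.

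Let $q$ attain (2.3). Then
$$0\le P_j(q-g)\le e^{\Lambda(\theta)}-P_j(g)\to0. \tag{5.5}$$
As $q-g$ is continuous and nonnegative on $C$, it vanishes on the support of $P^*$.

Suppose that this support contains a point $\tilde z\in\operatorname{int}C$. The Hessian of $q-g$ is positive semidefinite there, so the quadratic part of $q$ is at least $\frac12g(\tilde z)\langle\theta,z\rangle^2$. By (5.2), $q-g\ge c|z|^2$ on $C$ outside a bounded set. Then (5.5) makes $|z|^2$ uniformly integrable under the $P_j$. Hence $P^*(x^2)=1$, a contradiction.

Since $0\in\operatorname{int}C$, it follows that $P^*$ is concentrated on the two endpoints of the bounded chord $C\cap\{x=Kf\}$. Write their first coordinates as $-f_-<0<f_+$. The chord contains $(\phi(0),K\phi(0))$ and $(-x_0/K,-x_0)$. As $P^*$ is centered,
$$P^*(f^2)=f_-f_+\ge\phi(0)x_0/K>1.$$
This is again a contradiction, so $d=2$. □

## References

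[1] Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31** 1015–1027.

[2] Bentkus, V. (2004). On Hoeffding's inequalities. *Ann. Probab.* **32** 1650–1673.

[3] Csiszár, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* **12** 768–793.

[4] Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. *Ann. Statist.* **19** 633–667.

[5] Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

[6] Fan, X., Grama, I. and Liu, Q. (2014). Martingale inequalities of type Dzhaparidze and van Zanten. arXiv:1404.4776.

[7] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[8] Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2020). Time-uniform Chernoff bounds via nonnegative supermartingales. *Probab. Surv.* **17** 257–317.

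[9] Iltis, M. (1995). Sharp asymptotics of large deviations in $\mathbb R^d$. *J. Theoret. Probab.* **8** 501–522.

[10] Isii, K. (1962). On sharpness of Tchebycheff-type inequalities. *Ann. Inst. Statist. Math.* **14** 185–197.

[11] Kontoyiannis, I. and Meyn, S. P. (2008). Computable exponential bounds for screened estimation and simulation. *Ann. Appl. Probab.* **18**. arXiv:math/0612040.

[12] Kyriazopoulou-Panagiotopoulou, S., Kontoyiannis, I. and Meyn, S. P. (2008). Control variates as screening functions. In *Proc. ValueTools 2008*.

[13] Lacker, D. (2016). A non-exponential extension of Sanov's theorem via convex duality. arXiv:1609.04744.

[14] Pandit, C. and Meyn, S. (2006). Worst-case large-deviation asymptotics with application to queueing and information theory. *Stochastic Process. Appl.* **116** 724–756.

[15] Pinelis, I. (2009). On the Bennett–Hoeffding inequality. arXiv:0902.4058.

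[16] Richter, H. (1957). Parameterfreie Abschätzung und Realisierung von Erwartungswerten. *Bl. Deutsch. Ges. Versicherungsmath.* **3** 147–162.

[17] Talagrand, M. (1995). The missing factor in Hoeffding's inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 689–702.

[18] van Parys, B. P. G. and Zwart, B. (2026). Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899.
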